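# Stable vortices and heavy solitons in lattices with quadrupolar intersite interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional (2D) discrete nonlinear Schrödinger equation for a condensate of electric quadrupoles in a deep optical lattice, with contact interaction of strength $\sigma$. Its fundamental solitons were found numerically by Li, Liu, Pang and Malomed, who left bound states and vortices as open problems. We prove that the lattice carries linearly stable vortex solitons of every topological charge, as well as linearly stable two-soliton bound states. They exist whenever the fundamental soliton is symmetric, nondegenerate and meets the standard stability conditions. We verify these conditions at large norms for all but finitely many $\sigma\le 11/2$, including $\sigma=-1,0,1$. The heavy ground state is unique and orbitally stable, and its limiting shape is found exactly. Its length changes at eigenvalues of explicit Toeplitz matrices, where the leading term of the horizontal pinning barrier vanishes. We also show that in-plane magnetic quadrupoles, which were not expected to self-trap, support stable lattice solitons.

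## I. Introduction

Long-range interactions allow Bose-Einstein condensates to self-trap in settings where contact forces do not. In a deep optical lattice they give rise to discrete equations with nonlocal nonlinearity. For dipole-dipole interactions, 2D solitons and vortices of such equations were computed in Refs. [1,2].

Li, Liu, Pang and Malomed [3] introduced the lattice with quadrupole-quadrupole interactions (QQIs). Their simulations produced stable fundamental solitons above a threshold norm. These solitons are elongated along the attractive (horizontal) axis, and move much more easily along it than across it. No solitons were found for magnetic quadrupoles. The authors proposed bound states and, as a harder problem, vortices for future study. Later numerical work addressed fundamental solitons in anisotropic lattices [4], and vortex droplets in continuous quadrupolar mixtures stabilized by quantum fluctuations [5,6]. To our knowledge, neither vortices nor bound states have been obtained in the quadrupolar lattice.

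For onsite nonlinearity, discrete vortices are well known [7,8], also on anisotropic lattices [9]. Their rigorous theory [8] expands around the anticontinuum limit [10]. Away from that limit, the stability of well-separated pulses is understood in one dimension [11,12]. Asymmetric vortices were described through the balance of currents between their peaks in Ref. [13]. We borrow from these works the reduction to phases and the idea that phase steps larger than $\pi/2$ favor stability.

The QQI presents two further difficulties. It has no fourfold symmetry to enforce a vortex phase pattern. Its power-law tail is also much stronger than the exponentially small tunneling that locks the phases of distant solitons. We first solve an auxiliary problem that includes the power-law interaction exactly, and then choose a ring for which reflection symmetry alone guarantees stable phase locking.

The model is formulated in Sec. II. The shape, stability and mobility of fundamental solitons are treated in Sec. III. Bound states and vortices are constructed in Sec. IV, and Sec. V concludes. All results are analytical.

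## II. The model equation

The equation of Ref. [3] is

$$
i\partial_t\psi=-\tfrac12\Delta\psi+(V*|\psi|^2)\psi , \tag{1}
$$

where $\Delta$ is the five-point Laplacian on the sites $x=(m,n)$, the star denotes lattice convolution, and

$$
V(0,0)=\sigma,\qquad V(m,n)=\frac{n^2-4m^2}{(m^2+n^2)^{7/2}}\quad\text{otherwise}. \tag{2}
$$

We work in $\ell^2$ with the real scalar product $\langle u,v\rangle=\mathrm{Re}\sum\bar uv$. The flow conserves the norm $P=\langle\psi,\psi\rangle$ and the energy

$$
H=T(\psi)+\tfrac12Q(|\psi|^2),\qquad T(\psi)=-\tfrac12\langle\psi,\Delta\psi\rangle,\qquad Q(\rho)=\langle\rho,V*\rho\rangle .
$$

Note that $0\le T\le4P$. A *ground state* is a minimizer of $H$ at fixed $P$.

Stationary states $e^{-i\mu t}\phi$ are critical points of $F=(H-\mu P)/2$, whose gradient is

$$
F'(\phi)=(L_0+V*|\phi|^2)\phi,\qquad L_0=-\tfrac12\Delta-\mu .
$$

Small perturbations obey $\partial_tw=-i\mathcal Lw$, with $\mathcal L=F''(\phi)$. We call $\phi$ *linearly stable* if every solution $w(t)$ stays bounded for all $t$, modulo real multiples of the phase mode $i\phi$. The spectrum of $-i\mathcal L$ is then purely imaginary.

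For real $\phi$, the operator $\mathcal L$ acts on imaginary and real parts as

$$
L_-=L_0+V*\phi^2,\qquad L_+=L_-+2\phi\,V*(\phi\,\cdot\,).
$$

We call a soliton $\phi>0$ with $\mu<0$ **regular** if:

- it is even in $m$ and in $n$ about its center;
- $L_+$ is invertible and has exactly one negative eigenvalue;
- $dP/d\mu=2\langle\phi,L_+^{-1}\phi\rangle<0$.

The last two requirements are the usual Vakhitov-Kolokolov conditions [14]. Since $\phi>0$, the operator $L_-$ is nonnegative, and its isolated zero eigenvalue is simple.

We need the following form of the concentration-compactness argument [15,16]. Put $E_\varepsilon(u)=\varepsilon T(u)+\frac12Q(|u|^2)$, so that $H(\sqrt Pu)=P^2E_{1/P}(u)$.

**Lemma 1.** *Let $V$ be any real, even, summable kernel, and let $\varepsilon\ge0$. If $e=\inf_{\|u\|=1}E_\varepsilon(u)<0$, every minimizing sequence has, up to translations, a subsequence converging in $\ell^2$.*

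*Proof.* Since $|Q(|u_k|^2)|\le\|V\|_1\|u_k\|_\infty^2$, the amplitudes do not tend to zero. After translations, a subsequence converges weakly to $u$ with $s=\|u\|^2>0$. Let $v_k=u_k-u$. Then $\bar uv_k\to0$ in $\ell^1$ and $\langle|u|^2,V*|v_k|^2\rangle\to0$, so

$$E_\varepsilon(u_k)=E_\varepsilon(u)+E_\varepsilon(v_k)+o(1).$$

Because $T\ge0$, we have $E_\varepsilon(v)\ge\|v\|^4e$ whenever $\|v\|\le1$. Hence $e\ge[s^2+(1-s)^2]e$, which forces $s=1$. ∎

Thus ground states exist whenever $H$ takes negative values at the given norm. By conservation of $H$ and $P$, their set is then orbitally stable [15].

## III. Fundamental solitons

### A. The shape and stability of heavy solitons

Let $A_M$ be the $M\times M$ matrix with zero diagonal and off-diagonal entries $4/|m-m'|^5$. Let $\lambda_M$ be its second largest eigenvalue, with $\lambda_1=-\infty$. By eigenvalue interlacing, $\lambda_M$ is nondecreasing. The first values follow from the reflection-odd blocks, of size at most two:

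$$
\lambda_2=-4,\qquad\lambda_3=-\tfrac18,\qquad\lambda_4\approx2.349,\qquad\lambda_5\approx3.920 .
$$

**Theorem 1.** *Let $\sigma\le11/2$ and $\lambda_M<\sigma<\lambda_{M+1}$. On $M$ consecutive sites of a horizontal row, define*

$$
\rho=q\,(A_M-\sigma)^{-1}\mathbf 1,\qquad\textstyle\sum\rho=1, \tag{3}
$$

*where $\mathbf 1=(1,\dots,1)$. Then $q$ and the $M$ entries of $\rho$ are positive. For $P$ above some $P_0(\sigma)$, the ground state $\phi$ is unique up to translations and phase, orbitally stable, and regular. As $P\to\infty$, $\phi^2/P\to\rho$ in $\ell^1$, up to translation, and $\mu/P\to-q$.*

*Proof.* We first minimize $Q$ over nonnegative densities of unit sum.

*Reduction to one row.* Let $-q$ be the infimum over densities confined to one row. The trial density $(1,3,4,3,1)/12$ gives $q\ge5/3-\sigma/4\ge7/24$.

For $n\ne0$ we have $V(m,n)\ge-\kappa$, where $\kappa=3/2^{7/2}\approx0.2652<7/24$. Indeed, equality holds at $(\pm1,\pm1)$, and all other negative entries with $n\neq0$ exceed $-4/5^{5/2}$. If row $n$ carries the fraction $R_n$ of the density, then

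$$
Q\ge-\kappa-(q-\kappa)\sum_nR_n^2 . \tag{4}
$$

So the unrestricted infimum is also $-q$. It is attained by Lemma 1, and every minimizer lies in one row.

*Length of a minimizer.* For a minimizer $\rho$, the potential $U=V*\rho$ satisfies $U\ge-q$ everywhere, with equality on the support. The support is finite because $U\to0$ at infinity. It has no gaps, since closing a gap strictly increases the attraction. Let it consist of the sites $1,\dots,M'$.

Denote by $B$ the infinite matrix $A-\sigma$ on the row, and by $B_{M'}$ its block on the support. Then $B_{M'}\rho=q\mathbf 1$. Minimality makes $B_{M'}$ nonpositive on vectors of zero sum, so $\lambda_{M'}\le\sigma$.

Let $\rho'$ be $\rho$ shifted one site to the right. Then $\langle\rho,B\rho\rangle=\langle\rho',B\rho'\rangle=q$, while

$$
q':=\langle\rho',B\rho\rangle=q(1-\rho_{M'})+\rho_{M'}(B\rho)_{M'+1}\in(0,q]. \tag{5}
$$

Hence $B_{M'+1}$ is nonnegative on the plane spanned by $\rho$ and $\rho'$, and positive definite there if $q'<q$. We conclude that

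$$
\lambda_{M'}\le\sigma\le\lambda_{M'+1},\qquad\text{with }\sigma<\lambda_{M'+1}\text{ if }q'<q. \tag{6}
$$

Under the hypothesis of the theorem, $M'=M$. The matrix $B_M$ is invertible, with exactly one positive eigenvalue. Therefore $\rho$ is given by Eq. (3), and is unique and symmetric.

*A gap outside the support.* Suppose $(B\rho)_{M+1}=q$. By symmetry $(B\rho)_0=q$ as well, so $B_{M+1}(\rho-\rho')=0$. This is impossible: the second eigenvalue of $A_{M+1}$ exceeds $\sigma$, while its third, if present, is at most $\lambda_M<\sigma$.

Thus $U>-q$ at the two sites adjacent to the support in its row. Farther along the row the attraction is weaker, and on other rows $U\ge-\kappa$. So $U+q$ has a positive lower bound off the support.

*Finite norms.* Replacing a ground state by its modulus cannot raise $T$, and the stationary equation excludes zeros of a nonnegative solution. Hence ground states are positive up to a constant phase. With $\varepsilon=1/P$, $u=\phi/\sqrt P$ and $\nu=\mu/P$, they solve

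$$
-\tfrac\varepsilon2\Delta u+(V*u^2-\nu)u=0,\qquad\|u\|=1. \tag{7}
$$

As $P\to\infty$ they form a minimizing family for $E_0$. By Lemma 1, $(u,\nu)\to(\sqrt\rho,-q)$ up to translations.

At this limit point, $L_+/P$ becomes multiplication by $U+q$ off the support and $-2\sqrt\rho\,B_M\sqrt\rho$ on it. This operator, call it $\Lambda$, is invertible and has one negative eigenvalue. Moreover,

$$\langle\sqrt\rho,\Lambda^{-1}\sqrt\rho\rangle=-\tfrac12\langle\mathbf 1,B_M^{-1}\mathbf 1\rangle=-\frac1{2q}<0 .$$

The linearization of Eq. (7) in $(u,\nu)$ is therefore invertible, and the implicit function theorem gives a unique nearby solution for small $\varepsilon$. This proves uniqueness, and with it reflection symmetry. The other conditions for regularity are open, so they persist. Finally, the ground states form isolated phase circles, so each circle is orbitally stable. ∎

By Eq. (6), only finitely many $\sigma\le11/2$ are excluded. For the three values highlighted in Ref. [3], the result is:

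| $\sigma$ | $\lim\phi^2/P$ | $\lim\mu/P$ |
|---|---|---|
| $-1$ | $(1,1)/2$ | $-5/2$ |
| $0$ | $(32,63,32)/127$ | $-256/127$ |
| $1$ | $(40,71,40)/151$ | $-249/151$ |

### B. Mobility and pinning

Consider continuous paths of fixed norm joining a ground state $\phi$ to its translate by one site. The Peierls-Nabarro barrier is the infimum, over such paths, of $\max H-H(\phi)$. We denote it by $W_x$ for the horizontal translation and by $W_y$ for the vertical one.

**Theorem 2.** *Let $\sigma\le11/2$.*

*(a) If $\sigma$ is none of the $\lambda_M$, then $W_x\ge cP^2$ at large $P$, with $c>0$. No phase imprint can move a heavy soliton: if $|\psi(0)|=\phi$, then $\sup_t\||\psi(t)|^2-\phi^2\|_1=o(P)$ as $P\to\infty$.*

*(b) If $\sigma=\lambda_M$ for some $M\ge2$, then $W_x=o(P^2)$.*

*(c) If $\sigma=0$, then $W_x\le[1/127+o(1)]P^2$. For every $P\ge7.6$ we have $W_y\ge0.4375P^2-1.293P$, and after any vertical kick, $\psi(0)=\phi e^{i\eta n}$, one fixed row holds more than half of the norm forever.*

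*Proof.* (a) By Lemma 1 and the uniqueness of $\rho$, a unit density with $Q$ close to $-q$ is close in $\ell^1$ to a translate of $\rho$. Distinct translates are separated, so any path between them raises $Q$ by a fixed amount. Since $0\le T\le4P$, the barrier bound follows.

A phase imprint adds at most $4P$ to $H$. Hence $Q(|\psi(t)|^2/P)=-q+O(1/P)$ at all times. By continuity in $t$, the density stays near the same translate.

(b) It suffices to join any minimizer of $Q$ to its translate through minimizers. The ends of the path can then be attached to $\phi$ and its translate at a cost $o(P^2)$, by Lemma 1.

If $B_{M'}v=0$ with $v\ne0$, then $\langle v,\mathbf 1\rangle=q^{-1}\langle v,B_{M'}\rho\rangle=0$. So $Q$ is constant along $\rho+tv$, and we can move until a site empties. Repeating this, we reach a minimizer with $B_{M'}$ invertible.

For that minimizer $\lambda_{M'}<\sigma=\lambda_M$, so $M'<M$ and $\lambda_{M'+1}\le\sigma$. By Eq. (6), $q'=q$. The whole segment from $\rho$ to $\rho'$ therefore consists of minimizers. Retracing the first part of the path, shifted by one site, completes the connection.

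(c) Join $(32,63,32,0)/127$ to $(0,1,1,0)/2$, and then to $(0,32,63,32)/127$, by straight segments. On densities of unit sum supported by three consecutive sites, $Q$ is convex. Hence $Q\le-2$ along this path, and $(q-2)/2=1/127$ gives the bound on $W_x$.

The trial density $P(1,2,1)/4$ gives $H(\phi)\le1.293P-1.0078P^2$. By Eq. (4), a state in which no row holds more than $P/2$ has

$$H\ge-\tfrac14(q+\kappa)P^2>-0.5703P^2 .$$

A transfer to another row must pass through such a state, which yields the bound on $W_y$. A vertical kick adds $(1-\cos\eta)\sum\phi_{mn}\phi_{m,n+1}\le2P$ to the energy. This is less than $0.4375P^2-1.293P$ for $P\ge7.6$. ∎

At $\sigma=0$ and large $P$, the vertical barrier is thus more than 55 times the horizontal one. The horizontal barrier is small because $\sigma=0$ lies close to $\lambda_3=-1/8$. This agrees with the anisotropy observed at lower norms in Ref. [3]. Enhanced mobility near such transitions is known in other lattices [17].

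### C. Magnetic quadrupoles

For in-plane magnetic quadrupoles, the intersite kernel of Ref. [3] is, after rescaling, $(3-30\cos^2\vartheta+35\cos^4\vartheta)/r^5$. Here $r$ and $\vartheta$ are polar coordinates of the separation. Its angular average is repulsive, which suggested that solitons are absent.

However, diagonal neighbors attract: $V(1,1)=-\kappa_{\rm m}$, with $\kappa_{\rm m}=13/(16\sqrt2)\approx0.5745$. Placing half of the norm on each of two diagonal neighbors gives

$$H=2P-\tfrac14(\kappa_{\rm m}-\sigma)P^2 .$$

By Lemma 1, *the magnetic lattice has an orbitally stable set of ground-state solitons whenever $\sigma<\kappa_{\rm m}$ and $P>8/(\kappa_{\rm m}-\sigma)$.* For $\sigma=0$ this covers all $P\ge14$.

## IV. Bound states and vortex solitons

A stationary state has *charge* $S$ if it has no zeros on a closed counterclockwise lattice contour surrounding its center, and the phase increments along the bonds of the contour lie in $(-\pi,\pi)$ and add up to $2\pi S$.

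**Theorem 3.** *Let $V$ be real, summable, and even in $m$ and in $n$. Let $\phi$ be a regular soliton with chemical potential $\mu$. At the same $\mu$, Eq. (1) has:*

*(a) a linearly stable bound state close to $\phi(x)-\phi(x-r)$, for every sufficiently long lattice vector $r$;*

*(b) infinitely many linearly stable vortex solitons of each charge $S\ne0$. They are rings of three copies of $\phi$ for $|S|=1$, and of $2|S|+2$ copies for $|S|\ge2$.*

**Corollary.** *For the QQI kernel (2), with $\sigma\le11/2$ different from all $\lambda_M$, linearly stable bound states and vortices of every charge exist at all sufficiently negative $\mu$. The range of $\mu$ does not depend on the charge. In particular, this holds for $\sigma=-1,0,1$.*

The corollary follows from Theorems 1 and 3. The rest of this section proves Theorem 3. Complex conjugation reverses the charge, so we take $S\geq1$. We place the origin at the center of $\phi$.

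### A. The geometry of the ring

The decay of soliton tails is governed by the length

$$
|x|_*=\max\{\xi\cdot x:\ \cosh\xi_1+\cosh\xi_2\le2-\mu\},
$$

familiar from the lattice Green's function [18]. It is a norm, nondecreasing in the modulus of each coordinate. The set of allowed $\xi$ has a smooth boundary, so the triangle inequality is strict for nonparallel vectors.

For small $\eta\ge0$, choose $a,b>0$ with $|(a,0)|_*=1$ and $|(a/2,b)|_*=1+\eta$. Define a polygon with $N$ vertices $v_j$, labeled counterclockwise:

- for $S=1$, the vertices are $(\pm a/2,0)$ and $(0,b)$;
- for $S\ge2$, they are $(\pm Sa/2,0)$ and $\big((l-\frac{S+1}2)a,\pm b\big)$, $l=1,\dots,S$.

Horizontal sides have length $1$ and slanted sides have length $1+\eta$. The number of slanted sides is $N_s=2$ for $S=1$ and $N_s=4$ otherwise. They are all equivalent under reflections. In both cases,

$$
N\pi-N_s\pi/2=2\pi S. \tag{8}
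$$

There is $c\in(0,1/3]$ such that, for all small $\eta$:

**(G1)** Nonadjacent vertices are at distance at least $1+c$.

**(G2)** For a point on a side, the distance to any other vertex exceeds the distance to the nearer end of that side by at least $c$.

By compactness, it suffices to check strict inequalities at $\eta=0$. Vertices with ordinates $b$ and $-b$ are separated by at least $|(0,2b)|_*>2|(a/2,b)|_*-|(a,0)|_*=1$. Other nonadjacent pairs have horizontal separation at least $3a/2$. This gives (G1).

For (G2), a point at distance $s\le1/2$ from the nearer end is at distance at least $1-s\ge s$ from any other vertex. By strictness of the triangle inequality, equality throughout is possible only for the opposite end of the same side.

Fix $\eta=c/10$, with $c$ small enough. For large $D$, let $r_j$ be $Dv_j$ with its coordinates rounded toward zero, which preserves the reflections. For part (a), take instead $N=2$, $r_1=0$, $r_2=r$ and $D=|r|_*$.

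Write $\phi_j=\phi(\cdot-r_j)$. Limits below refer to $D\to\infty$, and $O(\delta)$ denotes a quantity bounded by $e^{-D+o(D)}$.

### B. Incoherent solitons and their tails

Let the *core* $C_j$ be the square of half-width $\sqrt D$ centered at $r_j$. Let $\Omega_k$ be the lattice with all cores except $C_k$ removed. We seek real functions $z_k$, vanishing outside $\Omega_k$, such that

$$
hz_k=0\ \text{ on }\Omega_k,\qquad h=L_0+U,\qquad U=V*\sum_lz_l^2. \tag{9}
$$

This system contains the full density-density interaction of the solitons, but no interference between them.

The restrictions of $\phi_k$ to $\Omega_k$ solve Eq. (9) up to $o(1)$. In the linearization, the off-diagonal blocks tend to zero. The potentials of the other solitons are $o(1)$ on $\Omega_k$, so the $k$th diagonal block is, up to $o(1)$, the restriction of the translated $L_+$ to $\Omega_k$.

That restriction has a uniformly bounded inverse. Otherwise, there would be unit vectors, viewed from $r_k$, which it maps to $o(1)$. Any weak limit lies in $\ker L_+$ and so vanishes. Since $L_+-L_0$ is compact, this contradicts $L_0\ge|\mu|$.

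The contraction principle now gives a locally unique solution $z_k=\phi_k+o(1)$. By uniqueness it has the reflection symmetries of the ring. Also, $U=o(1)$ uniformly outside the cores.

On $\Omega_k$, the operator $h$ is within $o(1)$ of the restricted $L_-$. It therefore has at most one eigenvalue below a fixed positive constant. So $z_k$ is its lowest eigenfunction, and $z_k>0$ on the connected set $\Omega_k$.

**Lemma 2.** *For each $s\in(0,1)$ and large $D$,*

$$
z_k(x)\le\exp\big[O(\sqrt D)-(1-s)|x-r_k|_*\big]\quad\text{for all }x. \tag{10}
$$

*If $r_j$ is adjacent to $r_k$, and $x\in\Omega_k$ lies within $O(\sqrt D)$ of the segment joining them, then*

$$
z_k(x)\ge\exp\big[-|x-r_k|_*-o(D)\big]. \tag{11}
$$

*Proof.* For any allowed $\xi$, the function $g=e^{-(1-s)\xi\cdot(x-r_k)}$ satisfies $L_0g\ge s|\mu|g$, by convexity of $\cosh$. Thus $hg\ge0$ outside the cores, where $U-\mu>0$. On the cores, $z_k\le e^{O(\sqrt D)}g$. The maximum principle and optimization over $\xi$ give Eq. (10).

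For the lower bound, Eq. (9) and positivity show that $z_k(x)\ge{\rm const}\cdot z_k(x')$ for $x\in\Omega_k$ and any neighbor $x'$. A displacement by $O(D^{3/4})$ steps therefore costs only a factor $e^{-o(D)}$. So we may assume that $x$ is within $O(1)$ of the segment and at least $D^{3/4}$ from its ends.

Choose the maximizing $\xi$ for the vector $r_j-r_k$. Consider the random walk that takes the unit step $e$ with probability $e^{-\xi\cdot e}/[2(2-\mu)]$. Its drift is a positive multiple of $-(\sinh\xi_1,\sinh\xi_2)$, which points from $r_j$ toward $r_k$. Outside the cores, the function $y=e^{\xi\cdot(x-r_k)}z_k$ obeys

$$\mathbb E\,y(x+e)=\Big(1+\frac{U(x)}{2-\mu}\Big)y(x)=[1+o(1)]\,y(x).$$

Run the walk for $O(D)$ steps, until its mean position is at distance about $D^{3/4}$ from $r_k$. By Kolmogorov's inequality, with probability at least $1/2$ it stays within $D^{2/3}$ of its mean trajectory. It then avoids all cores, and ends at a site where $y\ge e^{-o(D)}$. Iterating the identity and discarding the other paths gives $y(x)\ge e^{-o(D)}$, which is Eq. (11). ∎

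The tunneling amplitudes are

$$
J_{jk}=-\langle z_j,hz_k\rangle=\frac12\sum_{x\in C_j}\ \sum_{|x'-x|=1}z_j(x)z_k(x'),\qquad j\ne k .
$$

They are symmetric and nonnegative. Since $z_j\ge e^{-O(\sqrt D)}$ on $C_j$, Lemma 2 gives

$$
J_{jk}\le e^{-|r_j-r_k|_*+o(D)},\quad\text{with equality for adjacent solitons}. \tag{12}
$$

It also shows that $hz_k$ and $z_jz_k$, for $j\ne k$, are $O(\delta)$ in $\ell^2$.

### C. Reduction to the phases

Set $Z_\theta=\sum_je^{i\theta_j}z_j$ and $I=|Z_\theta|^2-\sum_jz_j^2=O(\delta)$. Then

$$
F'(Z_\theta)=hZ_\theta+(V*I)Z_\theta=O(\delta).
$$

Using $\langle z_k,hz_k\rangle=0$, we also have the exact identity

$$
F(Z_\theta)=-\tfrac14Q\Big(\sum_jz_j^2\Big)-\sum_{j<k}J_{jk}\cos(\theta_j-\theta_k)+\tfrac14Q(I).
$$

Near $Z_\theta$, the Hessian is $\mathcal L=L_0+\sum_jK_j+o(1)$. Here $K_j$ is a translated and phase-rotated copy of the compact operator $F''(\phi)-L_0$. Products of compact operators translated far apart tend to zero in norm. Direct multiplication then verifies

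$$
(\mathcal L-\lambda)^{-1}=G+\sum_j\big[(L_0+K_j-\lambda)^{-1}-G\big]+o(1),\qquad G=(L_0-\lambda)^{-1}, \tag{13}
$$

uniformly on compact sets outside the single-soliton spectrum. The same argument applies to $-i\mathcal L$.

Consequently, $\mathcal L$ has $N$ negative eigenvalues of order one and $N$ eigenvalues of size $o(1)$. The rest of its spectrum lies above a positive constant. The eigenspace of the small eigenvalues is close to the span of $\tau_j=ie^{i\theta_j}z_j$.

The implicit function theorem therefore solves

$$
F'(Z_\theta+w)=\sum_j\beta_j\tau_j,\qquad\langle\tau_j,w\rangle=0,
$$

for all $\theta$. The functions $w$ and $\beta_j$, together with their first two $\theta$-derivatives, are $O(\delta)$. The reduced function $f(\theta)=F(Z_\theta+w)$ is invariant under a common shift of the phases, and

$$
f(\theta)={\rm const}-\sum_{j<k}J_{jk}\cos(\theta_j-\theta_k)+O(\delta^2)\quad\text{in }C^2. \tag{14}
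$$

Let $t_k=\partial_{\theta_k}(Z_\theta+w)=\tau_k+O(\delta)$. Then $\partial_{\theta_k}f=\sum_j\beta_j\langle\tau_j,t_k\rangle$, and the matrix $\langle\tau_j,t_k\rangle$ is invertible. Hence each critical point of $f$ gives an exact stationary solution $\Psi=Z_\theta+w$. At such a point,

$$
\mathcal Lt_k=O(\delta),\qquad\langle t_j,\mathcal Lt_k\rangle=\partial_{\theta_j}\partial_{\theta_k}f,\qquad\sum_kt_k=i\Psi. \tag{15}
$$

### D. Phase locking

For two solitons, Eqs. (12) and (14) give a maximum of $f$ at $\theta_2-\theta_1=\pi+o(1)$. Its second derivative is $-e^{-D+o(D)}$.

For the ring, first retain only adjacent pairs:

$$f_0=-\sum_jJ_j\cos(\theta_{j+1}-\theta_j),\qquad J_j=J_{j,j+1}.$$

On horizontal sides $J_j=e^{-D+o(D)}$. On the slanted sides, symmetry makes all $J_j$ exactly equal to one value $J_s=e^{-(1+\eta)D+o(D)}$.

Write $\theta_{j+1}-\theta_j=\pi-\alpha_j$. The function $f_0$ is stationary when the current $J_j\sin\alpha_j$ is the same on every side. This holds if

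$$
\alpha_j=\frac\pi2-\gamma\ \ \text{(slanted sides)},\qquad\alpha_j=\arcsin\Big(\frac{J_s}{J_j}\cos\gamma\Big)\ \ \text{(horizontal sides)}.
$$

By Eq. (8), the phase steps add up to $2\pi S$ exactly when

$$
N_s\gamma=\sum_{\rm horizontal}\arcsin\Big(\frac{J_s}{J_j}\cos\gamma\Big).
$$

On $[0,\pi/2]$ the left side increases from zero and the right side decreases to zero, so there is a unique root. Both $\gamma$ and the horizontal $\alpha_j$ equal $e^{-\eta D+o(D)}$. Every phase step thus lies strictly between $\pi/2$ and $\pi$.

At this configuration, which we call $\theta^0$,

$$d^2f_0=-\sum_jJ_j\cos\alpha_j\,(d\theta_{j+1}-d\theta_j)^2 .$$

Modulo the common phase, this form is negative definite, with eigenvalues of magnitude at least $e^{-(1+2\eta)D+o(D)}$.

Now restore the omitted terms. By (G1) and Eqs. (12) and (14), they are at most $e^{-(1+10\eta)D+o(D)}$ in $C^2$, up to a constant. The third derivatives of $f_0$ are $O(\delta)$. On the ball of radius $e^{-3\eta D}$ around $\theta^0$, the Hessian of $f$ therefore keeps the same negative bound.

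The gradient of $f$ at $\theta^0$ is much smaller than the product of this bound and the radius, which is $e^{-(1+5\eta)D+o(D)}$. So $f$ has a maximum inside the ball. Its phase steps still have the form $\pi-\alpha_j$, with $e^{-\eta D+o(D)}\le\alpha_j<\pi/2$.

In both cases we have obtained a critical point whose Hessian is negative definite modulo the common phase, with eigenvalues much larger in magnitude than the errors $O(\delta^2)$.

### E. Stability

We use the energy-signature approach, cf. Ref. [19], and give the argument in full. Let $\chi=L_+^{-1}\phi$, and let $\chi_j$ be its translates.

For one soliton, $-i\mathcal L$ is a compact perturbation of $-iL_0$, so its zero eigenvalue is isolated. Because $\langle\phi,\chi\rangle\ne0$, the generalized eigenspace is spanned by $i\phi$ and $\chi$.

For $\Psi$, let $\Pi$ be the spectral projection of $-i\mathcal L$ for a small fixed disk centered at zero. By the analogue of Eq. (13), its range $X$ has dimension $2N$, with basis

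$$\Pi t_j=ie^{i\theta_j}\phi_j+o(1),\qquad s_j=\Pi(e^{i\theta_j}\chi_j)=e^{i\theta_j}\chi_j+o(1).$$

On the complementary invariant subspace $X'$, the inverse of $-i\mathcal L$ is uniformly bounded. The symmetry of the disk under $\lambda\to-\lambda$ gives $\mathcal L\Pi=\Pi^{\mathsf T}\mathcal L$. Thus $X$ and $X'$ are orthogonal with respect to the form $\langle w,\mathcal Lw\rangle$, which is conserved by the linearized flow.

Equation (15) and the bounded inverse imply $(1-\Pi)t_j=O(\delta)$. Therefore

$$
\begin{aligned}
\langle s_j,\mathcal Ls_k\rangle&=\langle\phi,\chi\rangle\,\delta_{jk}+o(1),\\
\langle s_j,\mathcal L\Pi t_k\rangle&=O(\delta),\\
\langle\Pi t_j,\mathcal L\Pi t_k\rangle&=\partial_{\theta_j}\partial_{\theta_k}f+O(\delta^2),
\end{aligned}
$$

where $\delta_{jk}$ is the Kronecker symbol. The first block is negative definite, by regularity. Its Schur complement is $f''+O(\delta^2)$, and $\sum_j\Pi t_j=i\Psi$ is an exact null vector. By Sec. IV D, the form is negative definite on $X$ modulo $i\Psi$.

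The operator $\mathcal L$ is positive definite on a subspace of codimension $2N$. So the form cannot be nonpositive on any subspace of dimension $2N+1$. It follows that it is strictly positive on $X'$, since a nonpositive vector there could be adjoined to $X$. As $\mathcal L-L_0$ is compact and $L_0\ge|\mu|$, strict positivity on this closed subspace implies coercivity.

The conserved form thus bounds the $X'$ component of every perturbation. It also bounds the $X$ component modulo $i\Psi$. Hence $\Psi$ is linearly stable.

### F. The topological charge

Take a closed lattice contour within distance $O(1)$ of the polygon with vertices $r_j$. Let $x$ lie on its part between $r_j$ and $r_{j+1}$. Let $d\le(1+\eta)D/2+O(1)$ be the distance from $x$ to the nearer of these two points.

By Eq. (11), $z_j(x)+z_{j+1}(x)\ge e^{-d-o(D)}$. By (G2) and Eq. (10), every other $z_l(x)$ is at most $e^{-d-cD+o(D)}$. The same bound holds for $w=O(\delta)$, because $c\le1/3$.

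Project $\Psi(x)$ onto the direction bisecting $e^{i\theta_j}$ and $e^{i\theta_{j+1}}$. The projection is at least

$$
\sin(\alpha_j/2)\,e^{-d-o(D)}-e^{-d-cD+o(D)}>0,
$$

since $\alpha_j\ge e^{-\eta D+o(D)}$ and $\eta<c$. Along this side, $\Psi$ therefore remains in one open half-plane. Its phase increments lie in $(-\pi,\pi)$ and add up to $\pi-\alpha_j+o(1)$.

The total over the contour is $2\pi S+o(1)$. Being a multiple of $2\pi$, it equals $2\pi S$. Letting $D$ grow gives infinitely many distinct vortices, which completes the proof of Theorem 3. ∎

## V. Conclusions

We have answered both questions raised at the end of Ref. [3]. The quadrupolar lattice supports linearly stable bound states and linearly stable vortices of every charge, even with no contact interaction. The construction requires only a regular fundamental soliton and a summable kernel with two reflection symmetries. It therefore applies also to regular solitons of dipolar and purely cubic lattices, at any coupling.

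For heavy fundamental solitons, we have proved uniqueness and orbital stability and found the exact limiting shapes. The same analysis locates the values of $\sigma$ at which the leading horizontal barrier vanishes, and gives an explicit norm above which vertical kicks cannot move a soliton with $\sigma=0$. Magnetic quadrupoles also self-trap on the lattice, despite their average repulsion.

The results have limits. The vortices are wide rings whose minimal size has not been estimated, and their stability is proved at the linear level. Regularity is established above a norm $P_0(\sigma)$ that we have not computed. For the lighter solitons of Ref. [3], Theorem 3 reduces the existence of stable vortices to checking the regularity of a single soliton. Natural next problems are to prove regularity down to the threshold norm and to decide whether compact quadrupolar vortices can be stable.
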